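\documentclass[leqno,11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,vlined]{algorithm2e}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}

\newcommand{\bfx}{{\bf x}}
\newcommand{\bfu}{{\bf u}}
\newcommand{\one}{{\bf 1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\Real}{Re}

\title{Multi-Block ADMM in Markov Order Converges\\ If and Only If the Order Is Reversible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The alternating direction method of multipliers (ADMM) solves the convex problem
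\[
\textrm{minimize}~~ f_1(\bfx_1)+\cdots+f_N(\bfx_N)\qquad
\textrm{subject to}~~ A_1\bfx_1+\cdots+A_N\bfx_N=c
\]
when $N=2$, but its cyclic extension can diverge when $N\ge3$. We identify the property of the update order that separates convergence from divergence. Let a Markov chain choose the blocks. At each iteration, minimize the augmented Lagrangian exactly over the chosen block and take a multiplier step with factor $\gamma$. No proximal term, correction step or auxiliary variable is used.

We prove that some $\gamma>0$ makes this method converge on all convex problems if and only if the chain is reversible. For a reversible chain, the method converges almost surely for every penalty parameter and every $\gamma$ below an explicit bound that depends only on the chain. The rate is $O(1/k)$ for the averaged iterate and $o(1/k)$ for the best augmented Lagrangian gap. For transitive chains the bound is $2/(2\kappa+1)$, where $\kappa$ is Kemeny's constant, and it is sharp in mean square. For every irreversible chain and every $\gamma>0$, there is a linear system on which the method almost surely fails to converge.

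In particular, unmodified ADMM subproblems can be solved along a random walk on any connected undirected network, with no smoothness, strong convexity or orthogonality assumption.
\end{abstract}

\section{Introduction}
This paper concerns the separable convex program
\begin{equation}\label{prob}
\min_{\bfx_1,\ldots,\bfx_N}~f(\bfx):=\sum_{i=1}^N f_i(\bfx_i)\qquad\text{s.t.}\quad A\bfx:=\sum_{i=1}^N A_i\bfx_i=c .
\end{equation}
Here $N\ge2$, $A_i\in\RR^{m\times n_i}$, $c\in\RR^m$, and each $f_i$ is closed, proper and convex. The $f_i$ may take the value $+\infty$, so constraints on single blocks are included. For a penalty parameter $\rho>0$, the augmented Lagrangian is
\[
\cL_\rho(\bfx,\lambda)=f(\bfx)-\ip{\lambda}{A\bfx-c}+\frac\rho2\|A\bfx-c\|^2 .
\]
ADMM \cite{GM,GlM} is built from two operations: minimizing $\cL_\rho$ over one block, and moving $\lambda$ against the residual $A\bfx-c$. With two blocks it suffices to perform these operations in turn. We ask in which orders they solve \eqref{prob} when there are more blocks.

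\subsection{Literature review}
Chen, He, Ye and Yuan \cite{CHYY} showed that the cyclic three-block method can diverge on a linear system, and that no data-independent damping of the multiplier step prevents this. Xu and Wang \cite{XW} recently gave a counterexample in which the third matrix is the identity. The known remedies are of three kinds.

The first restricts the problem, by strong convexity \cite{LMZ}, by an error bound together with a data-dependent multiplier step \cite{HL}, or by exact or approximate orthogonality of the $A_i$ \cite{CHYY,DLPY}.

The second changes the operations. Deng, Lai, Peng and Yin \cite{DLPY} update all blocks in parallel and obtain an $o(1/k)$ rate after adding proximal terms, whose guaranteed size grows linearly in $N$. He, Tao and Yuan \cite{HTY} correct each sweep by back substitution. Methods derived from multi-operator splitting \cite{MT,CLL} carry several dual vectors in place of one multiplier.

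The third changes the order, and is the closest to our work. Sun, Luo and Ye \cite{SLY} draw a fresh random permutation for each sweep. They prove that the \emph{expected} iterate converges for nonsingular linear systems, and they attribute this to a symmetrization of the update matrix. For general convex problems, Gao, Xu and Zhang \cite{GXZ} prove an $O(1/k)$ rate when the blocks are sampled independently and uniformly; if one block is updated at a time, their multiplier factor is $1/N$. Independent sampling is also used in \cite{WBL}, with an extra backward step on the multiplier. In these two analyses, the expected progress of one step is a fixed fraction of the progress of a step on all blocks. This is no longer true when the next block depends on the current one.

Dependent orders arise in networks, where an agent can pass work only to a neighbor. They have been analyzed for unconstrained smooth coordinate descent \cite{SSXY}, and for the consensus method Walkman \cite{Walkman}, whose theory requires Lipschitz gradients for the agents' functions and a large penalty. We know of no convergence theorem for the general problem \eqref{prob} along a random walk, and of no earlier characterization of the orders that work.

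\subsection{Markov scheme}
Let $P=(p_{ij})$ be an irreducible transition matrix on $\{1,\ldots,N\}$, with stationary distribution $\pi$. Periodic and deterministic chains are allowed. We study Algorithm \ref{alg}.

\medskip
\begin{algorithm}[H]
Initialize $\bfx^0\in\mathrm{dom}\,f$, $\lambda^0$, a block $i_0$, $\rho>0$ and $\gamma>0$\;
\For{$k=0,1,\ldots$}{
With $i=i_k$, set $\bfx_j^{k+1}=\bfx_j^k$ for $j\ne i$, and choose
$\bfx_i^{k+1}\in\argmin_{\bfx_i} f_i(\bfx_i)+\frac\rho2\big\|A_i\bfx_i+\sum_{j\ne i}A_j\bfx_j^k-c-\lambda^k/\rho\big\|^2$\;
Set $\lambda^{k+1}=\lambda^k-\gamma\rho\,(A\bfx^{k+1}-c)$\;
Draw $i_{k+1}=j$ with probability $p_{ij}$\;}
\caption{Markov ADMM}\label{alg}
\end{algorithm}
\medskip

The multiplier is updated after every block. For the order $1,2,1,2,\ldots$ this is the symmetric form of ADMM, which converges for $0<\gamma<1$ \cite{HLWY}. For $p_{ij}=1/N$ it is a case of the randomized method of \cite{GXZ}. For the cyclic order it is Gauss--Seidel ADMM with the multiplier step spread over the sweep.

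The chain is \emph{reversible} if
\[
\pi_ip_{ij}=\pi_jp_{ji}\qquad\text{for all } i,j .
\]
Every irreducible chain on two states is reversible, and so is independent sampling. The cyclic order on three or more blocks is not.

\subsection{Summary of Contributions}
Our main result says that reversibility decides convergence. The two assumptions in it, stated below, concern only the solvability of the problem and of its subproblems.

\begin{theorem}\label{thm:main}
For an irreducible transition matrix $P$, the following are equivalent.
\begin{enumerate}
\item[(a)] $P$ is reversible.
\item[(b)] There is $\gamma>0$ such that, for every problem \eqref{prob} satisfying Assumptions \ref{ass1} and \ref{ass2}, every $\rho>0$ and every starting point, the sequence $(A_1\bfx_1^k,\ldots,A_N\bfx_N^k,\lambda^k)$ converges almost surely to $(A_1\bar\bfx_1,\ldots,A_N\bar\bfx_N,\bar\lambda)$ for some (random) KKT point $(\bar\bfx,\bar\lambda)$.
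\end{enumerate}
\end{theorem}

Theorem \ref{thm:conv} proves that (a) implies (b), for all $\gamma$ below an explicit number $\gamma_0(P)$. Theorem \ref{thm:div} proves the converse. We also obtain rates (Theorem \ref{thm:rate}), and show that $\gamma_0(P)$ is the exact mean-square threshold for transitive chains (Theorem \ref{thm:sharp}). The damping can be removed altogether by taking the full multiplier step at random times (Corollary \ref{cor:full}).

The simple random walk on a connected undirected graph is reversible. Algorithm \ref{alg} is then fully decentralized: agent $i$ keeps $f_i$, $A_i$ and $\bfx_i$, and only the two vectors $A\bfx-c$ and $\lambda$ travel along the edges.

The main new tool is a Lyapunov function that depends on the current block and is assembled from the Green function of the chain. The idea of compensating Markov dependence through a Poisson equation comes from stochastic approximation \cite{BMP}. There it leaves errors that are controlled by small or vanishing steps. Here the compensation is exact, which is what allows exact minimization of nonsmooth functions.

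\subsection{Preliminary, Notation, and Assumptions}
\begin{assumption}\label{ass1}
Each $f_i$ is closed, proper and convex, and $f_i(\bfx_i)+\|A_i\bfx_i\|^2$ has bounded sublevel sets.
\end{assumption}

\begin{assumption}\label{ass2}
There is a KKT point $\bfu^*=(\bfx^*,\lambda^*)$, that is, $A\bfx^*=c$ and $A_i^\top\lambda^*\in\partial f_i(\bfx_i^*)$ for all $i$.
\end{assumption}

The sublevel condition says that the subproblems have nonempty bounded solution sets. It holds, for example, if $A_i$ has full column rank or $f_i$ is coercive. Ties are broken by a fixed rule, so each iterate takes finitely many values and all expectations below exist. We write $f^*=f(\bfx^*)$, and $\cF_k$ for the $\sigma$-field generated by $i_0,\ldots,i_k$. Note that $\bfx^{k+1}$ is $\cF_k$-measurable.

Given a KKT point, we use the normalized errors
\begin{gather*}
z_i=A_i(\bfx_i-\bfx_i^*),\qquad r=\sum_i z_i=A\bfx-c,\qquad y=\frac{\lambda-\lambda^*}{\rho},\\
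\phi_i(\bfx_i)=\frac{f_i(\bfx_i)-f_i(\bfx_i^*)-\ip{\lambda^*}{z_i}}{\rho}\ge0,\qquad \phi(\bfx)=\sum_i\phi_i(\bfx_i).
\end{gather*}
In these terms
\begin{equation}\label{ALnorm}
\frac{\cL_\rho(\bfx,\lambda)-f^*}{\rho}=\phi(\bfx)-\ip yr+\frac12\|r\|^2,\qquad y^{k+1}=y^k-\gamma r^{k+1}.
\end{equation}
For a list $q=(q_1,\ldots,q_N)$ of vectors in $\RR^m$ and an $N\times N$ matrix $M$, put $(Mq)_i=\sum_jM_{ij}q_j$ and $\|q\|_M^2=\sum_{i,j}M_{ij}\ip{q_i}{q_j}$. The list with $r$ in position $i$ and zeros elsewhere is written $e_i\otimes r$.

Let $T_i=\min\{k\ge0:i_k=i\}$, let $h_i$ be the mean of $T_i$ when $i_0\sim\pi$, and let $h=\max_ih_i$. If the chain starts at $i$, its first return time $T_i^+$ satisfies \cite[Chapter 2]{AF}
\begin{equation}\label{return}
\EE\,T_i^+=\frac1{\pi_i},\qquad \EE\,(T_i^+)^2=\frac{2h_i+1}{\pi_i}.
\end{equation}

We use two standard facts about martingales. First, if $V_k,D_k\ge0$ are adapted and $\EE[V_{k+1}\mid\cF_k]\le V_k-D_k$, then almost surely $V_k$ has a finite limit and $\sum_kD_k<\infty$ \cite{RS}. Second, the averages of a bounded martingale difference sequence tend to zero almost surely (the strong law).

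\section{Convergence Analysis for Reversible Orders}
Let $P$ be reversible. Its eigenvalues are real, $1=\mu_1>\mu_2\ge\cdots\ge\mu_N\ge-1$. Choose right eigenvectors $\psi_1=\one,\psi_2,\ldots,\psi_N$ that are orthonormal in $L^2(\pi)$, so that $\sum_l\psi_l\psi_l^\top=\Pi^{-1}$ with $\Pi=\mathrm{diag}(\pi)$. Define the symmetric matrices
\[
Z=\sum_{l\ge2}\frac{\psi_l\psi_l^\top}{1-\mu_l},\qquad
Y=\sum_{l\ge2}\frac{\mu_l\,\psi_l\psi_l^\top}{(1-\mu_l)^2},\qquad S=Z+\gamma Y .
\]
They annihilate $\pi$ and satisfy
\begin{equation}\label{poisson}
(I-P)Z=\Pi^{-1}-\one\one^\top,\qquad (I-P)Y=PZ .
\end{equation}
The matrix $Z$ is the Green function of the chain, and $Z_{ii}=h_i$ \cite[Chapters 2 and 3]{AF}. It is positive semidefinite with kernel spanned by $\pi$, hence positive definite on vectors whose entries sum to zero. \emph{Kemeny's constant} is
\[
\kappa=\sum_i\pi_ih_i=\sum_{l\ge2}\frac1{1-\mu_l}.
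\]
Since $-\frac12\le\mu_l/(1-\mu_l)\le\kappa$ for $l\ge2$, we have
\begin{equation}\label{order}
\Big(1-\frac\gamma2\Big)Z\preceq S\preceq(1+\gamma\kappa)Z,\qquad Z\preceq\frac{\Pi^{-1}}{1-\mu_2}.
\end{equation}
Put $\omega_i=h-h_i\ge0$, and define the step bound by
\begin{equation}\label{gamma0}
\begin{gathered}
\tau_i=\frac1{\pi_i}-1+\omega_i+\frac12\sum_jp_{ij}(Y_{ii}-2Y_{ij}+Y_{jj}),\\
\tau=\max_i\tau_i,\qquad \gamma_0=\gamma_0(P)=\frac{2}{2\tau+1}.
\end{gathered}
\end{equation}
By \eqref{poisson},
\begin{equation}\label{PZ}
(PZ)_{ii}=h_i+1-1/\pi_i .
\end{equation}
The $\pi$-average of the last term of $\tau_i$ is $\sum_i\pi_i((I-P)Y)_{ii}=\sum_i\pi_i(PZ)_{ii}=\kappa+1-N$. Therefore
\begin{equation}\label{avg}
\sum_i\pi_i\tau_i=h,\qquad\text{and so}\qquad 0<\kappa\le h\le\tau .
\end{equation}

\subsection{Convergence}
When $i$ is the current block, we charge the whole residual to it by setting
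\[
q=z-e_i\otimes r .
\]
The entries of $q$ sum to zero, and $q$ does not depend on $\bfx_i$. The Lyapunov function is
\begin{align}
Q_i(q,y)&=\frac12\|q\|_S^2+\ip{(Zq)_i}{y}+\frac1{2\gamma}\|y\|^2,\label{Q}\\
V(i,\bfx,\lambda)&=Q_i(q,y)+\omega_i\Big(\frac12\|r\|^2-\ip yr\Big)+\sum_l\omega_l\phi_l(\bfx_l).\label{V}
\end{align}
The first lemma gives the exact effect of a multiplier step followed by a move of the chain.

\begin{lemma}\label{lem:identity}
For every $\gamma>0$, every block $i$, every $\bfx\in\mathrm{dom}\,f$ and every $\lambda$,
\[
\sum_jp_{ij}V(j,\bfx,\lambda-\gamma\rho r)-V(i,\bfx,\lambda)
=-\frac{\ip{z_i}{y-r}}{\pi_i}-\Big(1-\gamma\tau_i-\frac\gamma2\Big)\|r\|^2 .
\]
\end{lemma}

\begin{proof}
Moving from $i$ to $j$ replaces $q$ by $q+(e_i-e_j)\otimes r$, and the multiplier step replaces $y$ by $y-\gamma r$. Put
\[
d_i=h_i-\sum_jp_{ij}h_j=\sum_jp_{ij}\omega_j-\omega_i,\qquad
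a_i=\frac12\sum_jp_{ij}(Y_{ii}-2Y_{ij}+Y_{jj}).
\]
From \eqref{PZ} and the symmetry of $Z$,
\[
\frac12\sum_jp_{ij}(Z_{ii}-2Z_{ij}+Z_{jj})=\frac1{\pi_i}-1-\frac{d_i}2,\qquad
\sum_jp_{ij}(Z_{ji}-Z_{jj})=1-\frac1{\pi_i}+d_i .
\]
Since the entries of $q$ sum to zero, \eqref{poisson} gives
\[
((I-P)Zq)_i=\frac{q_i}{\pi_i},\qquad ((I-P)Sq)_i=\frac{q_i}{\pi_i}+\gamma(PZq)_i .
\]
We now compute the mean change of each term of $V$. Because $S$ is symmetric, the first term of \eqref{Q} changes by
\begin{equation}\label{t1}
\frac{\ip{q_i}{r}}{\pi_i}+\gamma\ip{(PZq)_i}{r}+\Big(\frac1{\pi_i}-1-\frac{d_i}2+\gamma a_i\Big)\|r\|^2 .
\end{equation}
The second term becomes $\ip{(Zq)_j+(Z_{ji}-Z_{jj})r}{y-\gamma r}$, so it changes by
\begin{equation}\label{t2}
-\frac{\ip{q_i}{y}}{\pi_i}-\gamma\ip{(PZq)_i}{r}+\Big(1-\frac1{\pi_i}+d_i\Big)\ip{r}{y-\gamma r}.
\end{equation}
The third term changes by
\begin{equation}\label{t3}
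-\ip yr+\frac\gamma2\|r\|^2 .
\end{equation}
The middle term of \eqref{V} changes by
\begin{equation}\label{t4}
d_i\Big(\frac12\|r\|^2-\ip yr\Big)+\gamma(\omega_i+d_i)\|r\|^2,
\end{equation}
and the last term of \eqref{V} is unchanged.

Add \eqref{t1}--\eqref{t4} and substitute $q_i=z_i-r$. The terms containing $PZq$ cancel, and those containing $z_i$ give $-\ip{z_i}{y-r}/\pi_i$. The coefficient of $\ip yr$ is
\[
\frac1{\pi_i}+\Big(1-\frac1{\pi_i}+d_i\Big)-1-d_i=0 .
\]
The coefficient of $\|r\|^2$ is
\[
-1+\gamma\Big(a_i-1+\frac1{\pi_i}+\frac12+\omega_i\Big)=-1+\gamma\tau_i+\frac\gamma2 . \qedhere
\]
\end{proof}

From now on let $\theta=\gamma/\gamma_0=\gamma\tau+\gamma/2$ and $V_k=V(i_k,\bfx^k,\lambda^k)$.

\begin{lemma}\label{lem:descent}
For $k\ge0$,
\[
\EE[V_{k+1}\mid\cF_k]\le V_k-\frac{\phi_{i_k}(\bfx_{i_k}^{k+1})}{\pi_{i_k}}-(1-\theta)\|r^{k+1}\|^2 .
\]
\end{lemma}

\begin{proof}
Let $i=i_k$. The only part of $V(i,\bfx,\lambda^k)$ that depends on $\bfx_i$ is
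\[
\omega_i\Big(\phi_i(\bfx_i)-\ip{y^k}{r}+\frac12\|r\|^2\Big).
\]
By \eqref{ALnorm} the block update minimizes the bracket, so $V(i,\bfx^{k+1},\lambda^k)\le V_k$. Its optimality condition is $A_i^\top(y^k-r^{k+1})\in\partial\phi_i(\bfx_i^{k+1})$. Since $\phi_i(\bfx_i^*)=0$, the subgradient inequality gives
\[
\ip{z_i^{k+1}}{y^k-r^{k+1}}\ge\phi_i(\bfx_i^{k+1}).
\]
Now apply Lemma \ref{lem:identity} at $(i,\bfx^{k+1},\lambda^k)$.
\end{proof}

The condition $\theta<1$, which makes $V$ decrease, also makes it nonnegative.

\begin{lemma}\label{lem:positive}
If $0<\gamma<\gamma_0$, then both $Q_i(q,y)$ and $V(i,\bfx,\lambda)$ are at least
\[
\frac{1-\sqrt\theta}{2}\Big[\Big(1-\frac\gamma2\Big)\|q\|_Z^2+\frac{\|y\|^2}{\gamma}\Big].
\]
\end{lemma}

\begin{proof}
Both quantities are at least $Q_i(q,y)-\frac{\omega_i}2\|y\|^2$. Put $t=\sqrt\theta\,(1-\gamma/2)\in(0,1)$. By \eqref{avg}, $\gamma h\le\theta-\gamma/2\le\theta(1-\gamma/2)$, and hence
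\[
\frac{h_i}{t}+\omega_i\le\frac ht\le\frac{\sqrt\theta}{\gamma}.
\]
The Cauchy--Schwarz inequality for $Z$ gives
\[
|\ip{(Zq)_i}{y}|\le\sqrt{h_i}\,\|q\|_Z\|y\|\le\frac t2\|q\|_Z^2+\frac{h_i}{2t}\|y\|^2 .
\]
These two bounds and the first inequality of \eqref{order} prove the claim.
\end{proof}

\begin{theorem}\label{thm:conv}
Let $P$ be irreducible and reversible, let Assumptions \ref{ass1} and \ref{ass2} hold, and let $\rho>0$ and $0<\gamma<\gamma_0(P)$. Then almost surely there is a KKT point $(\bar\bfx,\bar\lambda)$ such that
\[
\lambda^k\to\bar\lambda,\qquad A_i\bfx_i^k\to A_i\bar\bfx_i\quad(i=1,\ldots,N),\qquad f(\bfx^k)\to f^* .
\]
Moreover, $\{\bfx^k\}$ is almost surely bounded and its cluster points solve \eqref{prob}. If the $A_i$ have full column rank, then $\bfx^k\to\bar\bfx$.
\end{theorem}

\begin{proof}
Fix a KKT point $\bfu^*$. By Lemmas \ref{lem:descent} and \ref{lem:positive}, almost surely $V_k$ converges, $r^k\to0$ and $\phi_{i_k}(\bfx_{i_k}^{k+1})\to0$. Every block is visited infinitely often and is constant between visits, so $\phi(\bfx^k)\to0$. Thus
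\[
f(\bfx^k)-f^*=\rho\phi(\bfx^k)+\ip{\lambda^*}{r^k}\to0 .
\]
By Lemma \ref{lem:positive}, $q^k=z^k-e_{i_k}\otimes r^k$ and $y^k$ are bounded. Hence $A_i\bfx_i^k$ and $f_i(\bfx_i^k)$ are bounded, and Assumption \ref{ass1} shows that $\bfx^k$ is bounded.

It also follows that $G_k(\bfu^*):=Q_{i_k}(q^k,y^k)$ converges, since it differs from $V_k$ by a null sequence. With probability one, this holds simultaneously for all $\bfu^*$ in a countable dense set of KKT points. On such a sample path the functions $G_k$ are Lipschitz on bounded sets, uniformly in $k$. Therefore $G_k(\bfu^*)$ converges for \emph{every} KKT point $\bfu^*$.

Next we find a cluster point that is a KKT point. Fix a path of the chain with $L$ entries that has positive probability and contains every block. Almost surely, $(i_{k-L},\ldots,i_{k-1})$ equals this path for infinitely many $k$. Along a subsequence of these $k$ we have $(\bfx^k,\lambda^k)\to\bar\bfu=(\bar\bfx,\bar\lambda)$, and $A\bar\bfx=c$. For such $k$, block $i$ was last updated at some iteration $l\in[k-L,k-1]$, so
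\[
A_i^\top(\lambda^l-\rho r^{l+1})\in\partial f_i(\bfx_i^k).
\]
Since $r^k\to0$, the vectors $\lambda^l-\rho r^{l+1}$ tend to $\bar\lambda$. The graph of $\partial f_i$ is closed, so $\bar\bfu$ is a KKT point.

Finally, $G_k(\bar\bfu)$ converges and tends to zero along the subsequence, so its limit is zero. Lemma \ref{lem:positive}, applied with $\bfu^*=\bar\bfu$, gives $y^k\to0$ and $q^k\to0$, hence $z^k\to0$. Every cluster point of $\bfx^k$ is feasible, and is optimal because $f$ is closed.
\end{proof}

The multiplier step can be made less often instead of being made shorter. Every operation is then exactly an operation of classical ADMM.

\begin{corollary}\label{cor:full}
Let $0<\gamma<1/(2\tau)$. Modify Algorithm \ref{alg} as follows: at each iteration, independently of everything else, set $\lambda^{k+1}=\lambda^k-\rho(A\bfx^{k+1}-c)$ with probability $\gamma$, and $\lambda^{k+1}=\lambda^k$ otherwise. Then the conclusions of Theorem \ref{thm:conv} hold.
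\end{corollary}

\begin{proof}
Since $\tau\ge\kappa\ge\frac12$, we have $\gamma<1$ and $\gamma<\gamma_0$, so Lemma \ref{lem:positive} applies. Add the coin tosses of iterations $0,\ldots,k-1$ to $\cF_k$. All terms of $V$ except $\|y\|^2/(2\gamma)$ are affine in $y$. In Lemma \ref{lem:identity}, therefore, only \eqref{t3} changes, and it becomes $-\ip yr+\frac12\|r\|^2$. Thus Lemma \ref{lem:descent} holds with $1-\theta$ replaced by $\frac12-\gamma\tau>0$, and the proof of Theorem \ref{thm:conv} applies as written.
\end{proof}

\subsection{Rate of Convergence}
We measure progress by the objective error, the residual, and the augmented Lagrangian gap
\[
\Delta(\bfx)=\frac{\cL_\rho(\bfx,\lambda^*)-f^*}{\rho}=\phi(\bfx)+\frac12\|A\bfx-c\|^2 .
\]

\begin{theorem}\label{thm:rate}
Under the hypotheses of Theorem \ref{thm:conv}, let $i_0\sim\pi$, fix a KKT point $\bfu^*$, and put
\[
B=\frac1{1-\mu_2}\sum_i\frac{\|A_i(\bfx_i^0-\bfx_i^*)\|^2}{\pi_i}+\frac1\gamma\Big(3\Delta(\bfx^0)+\frac{\|\lambda^0-\lambda^*\|^2}{\rho^2}\Big).
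\]
Then
\begin{equation}\label{sum}
\sum_{k=1}^\infty\EE\,\Delta(\bfx^k)\le\frac{B}{1-\theta},\qquad \min_{1\le k\le K}\EE\,\Delta(\bfx^k)=o(1/K).
\end{equation}
The average $\hat\bfx^K=\frac1K\sum_{k=1}^K\bfx^k$ satisfies
\[
\EE\|A\hat\bfx^K-c\|\le\frac{B'}{K},\qquad
\EE|f(\hat\bfx^K)-f^*|\le\frac{\rho B+\|\lambda^*\|B'}{K},\qquad
B'=4\sqrt{\frac{B}{\gamma(1-\theta)}} .
\]
\end{theorem}

We first bound the initial value of the Lyapunov function.

\begin{lemma}\label{lem:initial}
In the setting of Theorem \ref{thm:rate}, $\EE V_0+\sum_ih_i\phi_i(\bfx_i^0)\le B$.
\end{lemma}

\begin{proof}
We omit the superscript $0$. Since $S\pi=Z\pi=0$, the left side equals
\[
\frac12\|z\|_S^2+\frac12\Big(\sum_i\pi_iS_{ii}+h-\kappa\Big)\|r\|^2-h\ip yr+\frac{\|y\|^2}{2\gamma}+h\phi(\bfx).
\]
We have $\kappa\le h<1/\gamma$, so \eqref{order} gives $S\preceq2Z$ and $\sum_i\pi_iS_{ii}\le2\kappa$. The expression is therefore at most
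\[
\|z\|_Z^2+\frac1\gamma\Big(\phi(\bfx)+\frac32\|r\|^2+\|y\|^2\Big),
\]
which is at most $B$ by the last inequality of \eqref{order}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
In the sequence $\bfx_i^1,\bfx_i^2,\ldots$, the first $T_i$ terms equal $\bfx_i^0$. A value computed at an iteration $k$ with $i_k=i$ is then repeated for one return time, whose conditional mean given $\cF_k$ is $1/\pi_i$. Hence
\[
\sum_{k\ge1}\EE\,\phi(\bfx^k)=\sum_ih_i\phi_i(\bfx_i^0)+\sum_{k\ge0}\EE\,\frac{\phi_{i_k}(\bfx_{i_k}^{k+1})}{\pi_{i_k}} .
\]
Summing Lemma \ref{lem:descent} and using Lemmas \ref{lem:positive} and \ref{lem:initial}, we obtain
\begin{equation}\label{sum2}
\sum_{k\ge1}\EE\big[\phi(\bfx^k)+(1-\theta)\|r^k\|^2\big]\le B .
\end{equation}
This gives the first part of \eqref{sum}. The running minimum in \eqref{sum} is nonnegative, nonincreasing and summable, and any such sequence is $o(1/K)$; this is the elementary lemma used in \cite{DLPY}.

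By Lemma \ref{lem:positive} and $\EE V_k\le B$, we have $\EE\|y^k\|^2\le4\gamma B/(1-\theta)$ for all $k\ge0$. Since $A\hat\bfx^K-c=(y^0-y^K)/(\gamma K)$, the residual bound follows. Finally,
\[
f(\hat\bfx^K)-f^*=\rho\phi(\hat\bfx^K)+\ip{\lambda^*}{A\hat\bfx^K-c},
\]
where $\phi\ge0$, and $\EE\,\phi(\hat\bfx^K)\le B/K$ by convexity and \eqref{sum2}.
\end{proof}

\subsection{The Range of the Multiplier Step}
Call $P$ \emph{transitive} if, for all $i$ and $j$, some permutation of the blocks preserves $P$ and maps $i$ to $j$. Then $h_i$ and $\tau_i$ do not depend on $i$, and \eqref{avg} gives
\[
\omega_i=0,\qquad \tau_i=h=\kappa,\qquad \gamma_0=\frac{2}{2\kappa+1}.
\]
Table \ref{tab} lists some cases. The first row recovers the range of \cite{HLWY}, and the second contains the factor $1/N$ of \cite{GXZ}. For a single block the formula gives the range $0<\gamma<2$ of the method of multipliers.

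\begin{table}[ht]
\centering
\caption{Step bounds for some transitive reversible orders}\label{tab}
\medskip
\begin{tabular}{lcc}
\toprule
Choice of the next block & $\kappa$ & $\gamma_0$\\
\midrule
The other block ($N=2$) & $1/2$ & $1$\\
Uniform among all blocks & $N-1$ & $2/(2N-1)$\\
Uniform among the other blocks & $(N-1)^2/N$ & $2N/(2N^2-3N+2)$\\
A random neighbor on a ring & $(N^2-1)/6$ & $6/(N^2+2)$\\
\bottomrule
\end{tabular}
\end{table}

\begin{theorem}\label{thm:sharp}
Let $P$ be irreducible and reversible.
\begin{enumerate}
\item[(i)] If $\gamma\ge2/(2h+1)$, there are a problem and a starting point for which $\sum_k\EE\|r^k\|^2=\infty$.
\item[(ii)] Let $P$ be transitive, let $f=0$, and let $A$ be any nonsingular square matrix. Then Algorithm \ref{alg} converges to the solution in mean square from every starting point if and only if $\gamma<2/(2\kappa+1)$.
\end{enumerate}
\end{theorem}

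\begin{proof}
(i) Take scalar blocks, $f=0$, $A=I$ and $c=0$. Choose $i$ with $h_i=h$, and start from $\bfx^0=0$, $y^0=e_i$. Let $k_1<k_2<\cdots$ be the visits to $i$. The update at $k_n$ sets the $i$th coordinate of the residual to $y_i^{k_n}$, and it keeps this value until the next visit. Therefore
\[
y_i^{k_1}=1,\qquad y_i^{k_{n+1}}=\big(1-\gamma(k_{n+1}-k_n)\big)\,y_i^{k_n}.
\]
The factors are independent. By \eqref{return}, their second moment is $1+\gamma(\gamma(2h+1)-2)/\pi_i\ge1$. Thus each visit contributes at least $1$ to $\EE\sum_k\|r^k\|^2$.

(ii) Here $\lambda^*=0$ and $V=Q$. A block update leaves $V$ unchanged and makes $A_{i_k}^\top(y^k-r^{k+1})=0$. Lemma \ref{lem:identity} therefore gives the equality
\[
\EE V_{k+1}=\EE V_k-(1-\gamma/\gamma_0)\,\EE\|r^{k+1}\|^2 .
\]
If $\gamma\ge\gamma_0$, start from $\bfx^0=\bfx^*$ and $\lambda^0\ne0$. Then $\EE V_k\ge\|y^0\|^2/(2\gamma)>0$ for all $k$, so the error does not tend to zero in mean square.

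If $\gamma<\gamma_0$, then $V_k\ge0$, so $\EE\|r^k\|^2\to0$ and $\EE\|\bfx^k-\bfx^*\|^2\to0$. Given $\cF_k$, each block $i$ occurs among $i_k,\ldots,i_{k+N-1}$ with probability at least some $p>0$ that depends only on $P$. On that event, $\|A_i^\top y^k\|^2\le C\sum_{l=k+1}^{k+N}\|r^l\|^2$ for a constant $C$. Hence
\[
p\,\EE\|A_i^\top y^k\|^2\le C\sum_{l=k+1}^{k+N}\EE\|r^l\|^2\to0 .
\]
Since $A$ is nonsingular, $\EE\|y^k\|^2\to0$.
\end{proof}

By the Cauchy--Schwarz inequality, every reversible chain has
\[
h\ge\kappa\ge\frac{(N-1)^2}{N-\mathrm{tr}\,P}\ge\frac{(N-1)^2}{N}.
\]
So the third row of Table \ref{tab} gives the widest range of $\gamma$ on which any reversible order makes $\EE\,\Delta(\bfx^k)$ summable for all problems. For $N=3$, the rule is to move to one of the other two blocks by a coin toss, and any $\gamma<6/11$ is allowed.

\section{A Necessary Condition for Convergence}
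We now show that an irreversible order fails however small the multiplier step is. If $\gamma\ge2$, every order fails: for $f=0$, $A_i=1$ and $c=0$, we get $\lambda^{k+1}=(1-\gamma)\lambda^k$. The next theorem treats the remaining values and so completes the proof of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:div}
Let $P$ be irreducible and not reversible, and let $0<\gamma<2$. There are matrices $A_1,\ldots,A_N\in\RR^{4\times2}$ of full column rank with the following property. For $f=0$, $c=0$, every $\rho>0$, every $i_0$ and Lebesgue-almost every $(\bfx^0,\lambda^0)$, the sequence $\{\lambda^k\}$ is almost surely unbounded.
\end{theorem}

The matrices will have nearly equal ranges, which creates a slow oscillation. The first lemma will show that irreversibility makes its frequency nonreal. Equip $\CC^N$ with the inner product $\ip{b}{g}_\pi=\sum_i\pi_i\bar b_ig_i$.

\begin{lemma}\label{lem:nonreal}
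Under the hypotheses of Theorem \ref{thm:div}, there is $b\in\CC^N$ with $\pi^\top b=0$ such that
\[
\chi:=\ip{b}{(I-P)^2(I-(1-\gamma)P)^{-1}b}_\pi\notin\RR .
\]
\end{lemma}

\begin{proof}
We work on the subspace $\{b:\pi^\top b=0\}$. It is invariant under $P$ and its adjoint, and $I-P$ is invertible on it. Write $(I-P)^{-1}=H+J$, with $H$ self-adjoint and $J$ skew-adjoint. Then $J\ne0$, because $P$ is not reversible. Since $P$ is a contraction in $L^2(\pi)$, we have $\Real\ip{u}{(I-P)u}_\pi\ge\frac12\|(I-P)u\|_\pi^2$, which means $H\succeq\frac12I$.

The operator in the statement has inverse $(1-\gamma)(H+J)+\gamma(H+J)^2$. The skew-adjoint part of this inverse is $H'J+JH'$, where
\[
H'=\gamma H+\frac{1-\gamma}2I\succeq\frac12I .
\]
In an orthonormal eigenbasis of $H'$, the entries of $H'J+JH'$ are positive multiples of those of $J$, so it is nonzero. The operator is therefore not self-adjoint, and its quadratic form takes a nonreal value.
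\end{proof}

Instability of the mean does not by itself imply that sample paths diverge. The second lemma supplies this step. Its proof uses the decomposition into radius and angle, a standard device for Lyapunov exponents \cite{Kh}.

\begin{lemma}\label{lem:growth}
Let $\zeta\in\CC$ have real part $\zeta_0>0$. Let $\nu_k$ be complex and $\cF_{k+1}$-measurable, with $|\nu_k|\le C_0$ and $\EE[\nu_k\mid\cF_k]=0$. Assume one of the following:
\begin{enumerate}
\item[(i)] $\nu_k=0$ for all $k$;
\item[(ii)] there are $L\ge1$ and $\delta>0$ such that $\EE\big[\sum_{l=k}^{k+L-1}|\nu_l|^2\,\big|\,\cF_k\big]\ge\delta$ for all $k$.
\end{enumerate}
Let $\alpha_k,\beta_k$ be adapted complex sequences with $\alpha_0\ne0$, $\beta_0=0$ and
\begin{equation}\label{normal}
\begin{aligned}
\alpha_{k+1}&=(1+\epsilon\zeta)\alpha_k-\epsilon\nu_k(\alpha_k+\beta_k)+E_k,\\
\beta_{k+1}&=(1-\epsilon\zeta)\beta_k+\epsilon\nu_k(\alpha_k+\beta_k)+E_k',
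\end{aligned}
\end{equation}
where $|E_k|+|E_k'|\le C_0\epsilon^2(|\alpha_k|+|\beta_k|)$. If $\epsilon>0$ is small enough in terms of $\zeta,C_0,L,\delta$, then almost surely $|\alpha_k|+|\beta_k|\to\infty$ exponentially fast.
\end{lemma}

\begin{proof}
All constants in this proof are independent of $k$ and $\epsilon$. Put $R_k=|\alpha_k|^2+|\beta_k|^2$, which stays positive for small $\epsilon$, and $s_k=|\alpha_k|^2/R_k\in[0,1]$. We have $|\alpha_k+\beta_k|^2/R_k=1+O(\sqrt{s_k})$. Squaring \eqref{normal} therefore gives
\begin{align}
R_{k+1}/R_k&=1+2\epsilon\zeta_0(2s_k-1)+\epsilon\xi_k+O(\epsilon^2),\label{radial}\\
|\alpha_{k+1}|^2/R_k&=s_k+2\epsilon\zeta_0s_k+\epsilon\sqrt{s_k}\,\xi_k'+\epsilon^2|\nu_k|^2+O(\epsilon^2\sqrt{s_k}+\epsilon^3).\nonumber
\end{align}
Dividing the second relation by the first, we get
\begin{equation}\label{angular}
s_{k+1}-s_k=4\epsilon\zeta_0s_k(1-s_k)+\epsilon\sqrt{s_k}\,\xi_k''+\epsilon^2|\nu_k|^2+O(\epsilon^2\sqrt{s_k}+\epsilon^3).
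\end{equation}
Each of $\xi_k,\xi_k',\xi_k''$ is the real part of the product of $\nu_k$ and a bounded $\cF_k$-measurable factor, so these are bounded martingale differences.

It suffices to prove that almost surely
\begin{equation}\label{occupation}
\liminf_{K\to\infty}\frac1K\sum_{k<K}s_k\ge\frac23 .
\end{equation}
Indeed, taking logarithms in \eqref{radial} and using the strong law then gives
\[
\liminf_{K\to\infty}\frac{\log R_K}{K}\ge\frac23\epsilon\zeta_0-O(\epsilon^2)>0 .
\]

In case (i), $s_0=1$, the increments of $s_k$ are $O(\epsilon)$, and by \eqref{angular} they are positive when $s_k\in[\frac23,\frac34]$. Thus $s_k\ge\frac23$ for all $k$.

In case (ii), let $\sigma>0$ be a small constant, and put
\[
W_k=\exp(-\sigma s_k/\epsilon),\qquad X_k=\sigma(s_{k+1}-s_k)/\epsilon .
\]
By \eqref{angular}, $X_k^2\le C_1\sigma^2(s_k+\epsilon^2)$ with $C_1$ independent of $\sigma$. Fix $\sigma$ so that $|X_k|\le1$ and $C_1\sigma\le\zeta_0/2$. Then $W_{k+1}\le W_k(1-X_k+X_k^2)$. If $s_k\le\frac34$, \eqref{angular} gives
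\[
\EE[X_k\mid\cF_k]\ge\sigma\big(\zeta_0s_k+\epsilon\,\EE[|\nu_k|^2\mid\cF_k]-C\epsilon\sqrt{s_k}-C\epsilon^2\big),
\]
and $C\epsilon\sqrt{s_k}\le\zeta_0s_k/2+C^2\epsilon^2/(2\zeta_0)$. If $s_k>\frac34$, then $W_k\le e^{-3\sigma/(4\epsilon)}$. In both situations, with a larger $C$,
\[
\EE\big[W_{k+1}-W_k+\sigma\epsilon W_k|\nu_k|^2\,\big|\,\cF_k\big]\le C\epsilon^2W_k+Ce^{-3\sigma/(4\epsilon)} .
\]
Summing and using the strong law, we obtain almost surely
\begin{equation}\label{upper}
\sigma\epsilon\sum_{k<K}W_k|\nu_k|^2\le C\epsilon^2\sum_{k<K}W_k+CKe^{-3\sigma/(4\epsilon)}+o(K).
\end{equation}
On the other hand, $W_l\ge e^{-L}W_k$ for $k\le l<k+L$. Apply (ii), and the strong law on each residue class modulo $L$, to get
\begin{equation}\label{lower}
\begin{aligned}
L\sum_{k<K}W_k|\nu_k|^2&\ge e^{-L}\sum_{k<K}W_k\sum_{l=k}^{k+L-1}|\nu_l|^2-O(1)\\
&\ge\delta e^{-L}\sum_{k<K}W_k-o(K).
\end{aligned}
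\end{equation}
For small $\epsilon$, \eqref{upper} and \eqref{lower} imply
\[
\limsup_{K\to\infty}\frac1K\sum_{k<K}W_k\le\frac{C_2}\epsilon\,e^{-3\sigma/(4\epsilon)} .
\]
By Jensen's inequality, the left side of \eqref{occupation} is at least $\frac34-\frac\epsilon\sigma\log\frac{C_2}\epsilon$. This exceeds $\frac23$ for small $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:div}]
Take $b$ and $\chi$ from Lemma \ref{lem:nonreal}; note that $b$ is not constant. Identify $\RR^2$ with $\CC$ and $\RR^4$ with $\CC^2$, and for a small $\epsilon>0$ set
\[
A_i\bfx_i=(\bfx_i,\ \epsilon b_i\bfx_i).
\]
Since $f=0$, the evolution of $(\bfx,\lambda/\rho)$ does not depend on $\rho$, and we take $\rho=1$. We reduce the iteration to \eqref{normal} in four steps.

\emph{Step 1: rescaling.} Define
\[
\lambda^k=(\epsilon\ell_k,\ v_k),\qquad \eta_k=\sum_l(b_l-b_{i_k})\bfx_l^k,\qquad \epsilon t_k=\sum_l\bfx_l^{k+1},
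\]
and write $i=i_k$, $j=i_{k+1}$. Updating block $i$ does not change the sum that defines $\eta_k$, so $r^{k+1}=(\epsilon t_k,\ \epsilon\eta_k+\epsilon^2b_it_k)$. The optimality condition $A_i^\top(\lambda^k-r^{k+1})=0$ reads
\[
t_k=\frac{\ell_k+\bar b_i(v_k-\epsilon\eta_k)}{1+\epsilon^2|b_i|^2}.
\]
The remaining updates are
\[
\ell_{k+1}=\ell_k-\gamma t_k,\qquad v_{k+1}=v_k-\gamma\epsilon(\eta_k+\epsilon b_it_k),\qquad \eta_{k+1}=\eta_k+\epsilon(b_i-b_j)t_k .
\]
With $U_k=|v_k|+|\eta_k|$, it follows that
\begin{equation}\label{slowfast}
\begin{aligned}
\ell_{k+1}&=(1-\gamma)\ell_k-\gamma\bar b_iv_k+O\big(\epsilon(U_k+|\ell_k|)\big),\\
v_{k+1}&=v_k-\epsilon\gamma\eta_k+O\big(\epsilon^2(U_k+|\ell_k|)\big),\\
\eta_{k+1}&=\eta_k+\epsilon(b_i-b_j)(\ell_k+\bar b_iv_k)+O\big(\epsilon^2(U_k+|\ell_k|)\big).
\end{aligned}
\end{equation}
Here and below, constants depend only on $P$, $\gamma$ and $b$.

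\emph{Step 2: the fast variable.} Let $\mathbb D$ be the closed disc about $0$ of radius $\gamma\max_l|b_l|/(1-|1-\gamma|)$. For $w_0\in\mathbb D$, the recursion
\[
w_{k+1}=(1-\gamma)w_k-\gamma\bar b_{i_k}
\]
stays in $\mathbb D$ and does not involve $\epsilon$. We claim that if $\ell_0=w_0v_0$ and $\epsilon$ is small, then
\begin{equation}\label{slaved}
|\ell_k-w_kv_k|\le C_3\epsilon U_k\qquad\text{for all }k .
\end{equation}
Suppose this holds at $k$ and $C_3\epsilon\le1$. Then $|\ell_k|\le CU_k$, and \eqref{slowfast} gives
\[
U_{k+1}\ge(1-C\epsilon)U_k,\qquad |\ell_{k+1}-w_{k+1}v_{k+1}|\le(|1-\gamma|C_3+C)\epsilon U_k,
\]
with $C$ independent of $C_3$. The induction closes with $C_3=2C/(1-|1-\gamma|)$ and $\epsilon$ small.

\emph{Step 3: separating drift from noise.} Let $g=(I-(1-\gamma)P)^{-1}(I-P)b$. Then $\chi=\sum_i\pi_i\bar b_i((I-P)g)_i$, so there is $g'\in\CC^N$ with
\[
((I-P)g')_i=\bar b_i((I-P)g)_i-\chi\qquad\text{for all }i .
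\]
Define
\[
M_{ij}=b_i-b_j+(1-\gamma)g_j-g_i,\qquad M'_{ij}=(b_i-b_j-\gamma g_j)\bar b_i+g'_j-g'_i-\chi .
\]
The definition of $g$ gives $\sum_jp_{ij}M_{ij}=0$. It also gives $(I-P)b-\gamma Pg=(I-P)g$, and hence $\sum_jp_{ij}M'_{ij}=0$.

Put $\tilde\eta_k=\eta_k+\epsilon(g_{i_k}\ell_k+g'_{i_k}v_k)$. By \eqref{slowfast} and \eqref{slaved},
\begin{align*}
v_{k+1}&=v_k-\epsilon\gamma\tilde\eta_k+O(\epsilon^2U_k),\\
\tilde\eta_{k+1}&=\tilde\eta_k+\epsilon(\chi+M_{ij}w_k+M'_{ij})v_k+O(\epsilon^2U_k).
\end{align*}
Since $\chi$ is not real, $-\gamma\chi$ has a square root $\zeta$ with positive real part. Set
\[
\alpha_k=\zeta v_k-\gamma\tilde\eta_k,\qquad \beta_k=\zeta v_k+\gamma\tilde\eta_k,\qquad
\nu_k=\frac{\gamma}{2\zeta}\big(M_{i_ki_{k+1}}w_k+M'_{i_ki_{k+1}}\big).
\]
For small $\epsilon$, $|\alpha_k|+|\beta_k|$ is comparable to $U_k$, and \eqref{normal} holds. The $\nu_k$ are bounded martingale differences that do not depend on $\epsilon$.

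\emph{Step 4: the starting point.} The pair $(i_k,w_k)$ is a Markov chain on the compact set $\{1,\ldots,N\}\times\mathbb D$. Let $\Psi_L(i,w)$ be the mean of $\sum_{k<L}|\nu_k|^2$ when it starts at $(i,w)$. This is continuous in $w$ and nondecreasing in $L$.

If every $(i,w)$ has $\Psi_L(i,w)>0$ for some $L$, compactness gives $L$ and $\delta>0$ with $\Psi_L\ge\delta$ everywhere. Then condition (ii) of Lemma \ref{lem:growth} holds for any $w_0$. Otherwise there is a pair from which all $\nu_k$ vanish almost surely. The same is true of every pair reachable from it. By irreducibility, for each $i_0$ we can then choose $w_0$ so that condition (i) holds.

In either case take $v_0=1$ and $\ell_0=w_0$. Choose $\bfx^0$ so that $\tilde\eta_0=-\zeta/\gamma$, which is possible because $b$ is not constant. Then $\alpha_0=2\zeta$ and $\beta_0=0$. Fix $\epsilon$ small enough for all $i_0$. By Lemma \ref{lem:growth}, $U_k\to\infty$ almost surely.

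Now $v_k$ is a coordinate of $\lambda^k$. Also $\eta_k=r_2^k/\epsilon-b_{i_k}r_1^k$, where $(r_1^k,r_2^k)=r^k=(\lambda^{k-1}-\lambda^k)/\gamma$. So $\{\lambda^k\}$ is almost surely unbounded from this starting point. For a fixed sequence of blocks the iteration is linear, and the starting points with bounded $\{\lambda^k\}$ form a subspace. We have shown that this subspace is almost surely proper, hence Lebesgue-null. Fubini's theorem completes the proof.
\end{proof}

\section{Conclusion}
Among Markov update orders, reversibility is necessary and sufficient for ADMM with unmodified subproblems to solve all separable convex programs. The convergence of two-block alternation and of independent sampling, and the failure of the cycle on three blocks, are cases of this one criterion. For transitive chains, Kemeny's constant gives the exact mean-square range of the multiplier step, whatever the constraint matrices are.

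The results have three limits. They do not cover orders with longer memory, such as random permutations or forward-backward sweeps, or multiplier steps that depend on the block. For chains that are not transitive, we locate the mean-square threshold only between $2/(2\tau+1)$ and $2/(2h+1)$, and we do not claim that these bounds are sharp for almost sure convergence. Finally, the last iterate is shown to converge, but the rates are for the averaged and the best iterate.

\begin{thebibliography}{99}
\bibitem{AF} D.~Aldous and J.~A. Fill, \emph{Reversible Markov Chains and Random Walks on Graphs}, online monograph, 2002.

\bibitem{BMP} A.~Benveniste, M.~M\'etivier, and P.~Priouret, \emph{Adaptive Algorithms and Stochastic Approximations}, Springer, 1990.

\bibitem{CLL} R.~Campoy, S.~B. Lindstrom, and C.~L\'opez-Pastor, \emph{A unified family of multiblock ADMM schemes by means of graph splitting}, arXiv:2610.36278, 2026.

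\bibitem{CHYY} C.~Chen, B.~He, Y.~Ye, and X.~Yuan, \emph{The direct extension of ADMM for multi-block convex minimization problems is not necessarily convergent}, Math. Program., 155 (2016), p.~57--79.

\bibitem{DLPY} W.~Deng, M.-J. Lai, Z.~Peng, and W.~Yin, \emph{Parallel multi-block ADMM with $o(1/k)$ convergence}, J. Sci. Comput., 71 (2017), pp.~712--736; arXiv:1312.3040.

\bibitem{GM} D.~Gabay and B.~Mercier, \emph{A dual algorithm for the solution of nonlinear variational problems via finite element approximation}, Comput. Math. Appl., 2 (1976), pp.~17--40.

\bibitem{GXZ} X.~Gao, Y.~Xu, and S.~Zhang, \emph{Randomized primal-dual proximal block coordinate updates}, J. Oper. Res. Soc. China, 7 (2019), pp.~205--250; arXiv:1605.05969.

\bibitem{GlM} R.~Glowinski and A.~Marrocco, \emph{Sur l'approximation, par \'el\'ements finis d'ordre un, et la r\'esolution, par p\'enalisation-dualit\'e, d'une classe de probl\`emes de Dirichlet non lin\'eaires}, RAIRO Anal. Num\'er., 9 (1975), pp.~41--76.

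\bibitem{HLWY} B.~He, H.~Liu, Z.~Wang, and X.~Yuan, \emph{A strictly contractive Peaceman--Rachford splitting method for convex programming}, SIAM J. Optim., 24 (2014), pp.~1011--1040.

\bibitem{HTY} B.~He, M.~Tao, and X.~Yuan, \emph{Alternating direction method with Gaussian back substitution for separable convex programming}, SIAM J. Optim., 22 (2012), pp.~313--340.

\bibitem{HL} M.~Hong and Z.-Q. Luo, \emph{On the linear convergence of the alternating direction method of multipliers}, Math. Program., 162 (2017), pp.~165--199.

\bibitem{Kh} R.~Khasminskii, \emph{Stochastic Stability of Differential Equations}, 2nd ed., Springer, 2012.

\bibitem{LMZ} T.~Lin, S.~Ma, and S.~Zhang, \emph{On the global linear convergence of the ADMM with multiblock variables}, SIAM J. Optim., 25 (2015), pp.~1478--1497.

\bibitem{MT} Y.~Malitsky and M.~K. Tam, \emph{Resolvent splitting for sums of monotone operators with minimal lifting}, Math. Program., 201 (2023), pp.~231--262.

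\bibitem{Walkman} X.~Mao, K.~Yuan, Y.~Hu, Y.~Gu, A.~H. Sayed, and W.~Yin, \emph{Walkman: A communication-efficient random-walk algorithm for decentralized optimization}, IEEE Trans. Signal Process., 68 (2020), pp.~2513--2528.

\bibitem{RS} H.~Robbins and D.~Siegmund, \emph{A convergence theorem for non negative almost supermartingales and some applications}, in Optimizing Methods in Statistics, Academic Press, 1971, pp.~233--257.

\bibitem{SLY} R.~Sun, Z.-Q. Luo, and Y.~Ye, \emph{On the efficiency of random permutation for ADMM and coordinate descent}, Math. Oper. Res., 45 (2020), pp.~233--271; arXiv:1503.06387.

\bibitem{SSXY} T.~Sun, Y.~Sun, Y.~Xu, and W.~Yin, \emph{Markov chain block coordinate descent}, Comput. Optim. Appl., 75 (2020), pp.~35--61.

\bibitem{WBL} H.~Wang, A.~Banerjee, and Z.-Q. Luo, \emph{Parallel direction method of multipliers}, in Advances in Neural Information Processing Systems 27, 2014; arXiv:1406.4064.

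\bibitem{XW} K.~Xu and X.~Wang, \emph{AI-assisted discovery and construction of a counterexample to the convergence of three-block ADMM with the identity matrix as its third constraint block}, arXiv:2608.14396, 2026.
\end{thebibliography}

\end{document}
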